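# On rotation to simple structure in polynomial time and inference for overlapping network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurstone proposed choosing factor axes so that every column of the rotated matrix has a rich set of zeros. Varimax and its relatives are surrogates for this principle, and their known guarantees rely on independent factors or on rows that load on a single factor. This paper shows that the principle itself can be carried out in polynomial time. The zero pattern is arbitrary, subject to a quantitative form of Thurstone's rank condition. The non-zero entries are arbitrary, subject to independent perturbations of any fixed size. The columns may therefore be strongly correlated, skewed, very sparse or almost fully dense. A sum-of-squares algorithm recovers them exactly from their span, and it inflates a small error in that span by a factor independent of the number of columns. We use it to obtain studentized central limit theorems for node memberships in networks with a growing number of overlapping communities and no pure nodes.

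## 1. Introduction

### 1.1. Background

A spectral decomposition estimates the span of the latent factors but does not select a basis for it. Thurstone (1935, 1947) proposed selecting the basis with *simple structure*. With $k$ factors, each column should vanish on a set of rows rich enough to determine a hyperplane in $\mathbb R^k$. He allowed correlated factors, and he allowed a row to load on many of them. Reiersøl (1950) studied when such a basis is identifiable. Finding it is a separate problem, and finding a sparsest basis of a subspace is NP-hard in the worst case (McCormick, 1983). Practice has relied on smooth surrogates, above all the varimax criterion of Kaiser (1958); see Browne (2001).

Rohe and Zeng (2023) proved that varimax is consistent for independent leptokurtic factors and for blockmodels. Bing et al. (2023) obtained optimal rates for a deflation variant. Cape (2024) derived row-wise central limit theorems for varimax embeddings of blockmodels, in which each node has one membership, and raised the questions of more general latent positions and of other rotations. Cui et al. (2026) showed that smooth criteria are generally biased and obtained oracle inference for a folded concave criterion. They allow correlated factors, but they take $k$ fixed and require every factor to have a dominant group of rows that load on it alone. Standard polynomial-time methods for overlapping communities similarly use pure nodes (Mao et al., 2021; Jin et al., 2024) or Dirichlet memberships (Anandkumar et al., 2014).

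The same question arises in dictionary learning. Spielman et al. (2012) and Sun et al. (2017) treat independent, symmetric coefficients. Barak et al. (2015) and Ma et al. (2016) allow dependence if the coefficients are sufficiently sparse and non-square monomials have mean zero. Awasthi and Vijayaraghavan (2018) allow most supports to be adversarial, with independent symmetric values. These symmetry assumptions exclude the correlated and non-negative columns that motivate oblique rotation. Volume criteria give identifiability under geometric conditions (Hu and Huang, 2023), but lead to non-convex problems.

### 1.2. Contributions of this paper

We solve Thurstone's rotation problem in a smoothed model, in the spirit of Spielman and Teng (2004). An adversary chooses the zero pattern and the values of an $n\times k$ matrix, and each non-zero value then receives a small independent perturbation. Theorem 1 states that, if the resulting matrix satisfies Thurstone's rank condition with a fixed constant, it can be recovered from its column space in polynomial time from polynomially many rows. No symmetry, kurtosis or orthogonality condition is imposed. No row needs to be pure, and the non-zero entries need not be bounded away from zero. To our knowledge, this is the first polynomial-time guarantee for oblique simple structure in this generality.

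Theorem 2 gives the statistical consequence for networks. For overlapping, degree-corrected blockmodels with growing $k$, the estimated membership vectors are asymptotically normal up to a signed permutation. Their covariance can be estimated from the graph, and estimating the rotation has no first-order cost.

These are theoretical results. The exponent in the sample size is large, and we do not propose the algorithm as a practical replacement for varimax.

## 2. Preliminaries

Let $Z\in\mathbb R^{n\times k}$, $k\ge2$, have rows $Z_i^{\mathsf T}$ and columns $Z_{\cdot j}$. Write $\operatorname{ave}$ for $n^{-1}\sum_{i=1}^n$, $\|\cdot\|$ for the Euclidean and operator norms, and $\mathcal P(k)$ for the signed permutation matrices. Column scales are not identifiable, so the target is
$$\breve Z=Z\operatorname{diag}(\tau)^{-1},\qquad \tau_j^2=\operatorname{ave}Z_{ij}^2 .$$
A zero pattern is given by non-empty sets $\Omega_1,\dots,\Omega_k\subset\{1,\dots,n\}$. Put $\theta_j=|\Omega_j|/n$, and let $N$ be any number with
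$$N\ge k/\min_j\theta_j .$$
Fix $K\ge1$ and $c\in(0,1]$.

**Condition 1 (smoothed entries).** The entries of $Z$ are independent. If $i\notin\Omega_j$, then $Z_{ij}=0$. If $i\in\Omega_j$, then $Z_{ij}$ has a density bounded by $K$, and $\mathbb E\exp|Z_{ij}|\le K$.

Every entry has its own law. For example, one may take any matrix with entries in $[-1,1]$ and add independent $\operatorname{Uniform}[0,0.01]$ variables on the pattern. The columns can thus have almost any empirical dependence, and $n^{-1}\breve Z^{\mathsf T}\breve Z$ can have eigenvalues of order $k$.

**Condition 2 (Thurstone's condition).** For each $j$ and each $u\in\mathbb R^k$ with $u_j=0$,
$$\sum_{i\notin\Omega_j}(u^{\mathsf T}Z_i)^2\ \ge\ c\sum_{i=1}^n(u^{\mathsf T}Z_i)^2 .$$

This says quantitatively that the rows vanishing in column $j$ have rank $k-1$. The rank requirement is necessary for zeros to determine the basis. If it fails, some non-zero $u$ with $u_j=0$ makes $Zu$ vanish off $\Omega_j$. Column $j$ can then be replaced by $Z_{\cdot j}+Zu$ without changing the span or losing a zero.

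We observe a matrix $\widehat U\in\mathbb R^{n\times k}$ with orthonormal columns and a number $h\ge0$ such that
$$\|\widehat U-U\|\le h\quad\text{for some orthonormal basis $U$ of the column space of $Z$.}\tag{1}$$
Both may depend on $Z$ in any way. Let $\hat x_i^{\mathsf T}$ and $x_i^{\mathsf T}$ be the rows of $n^{1/2}\widehat U$ and $n^{1/2}U$. There are unit vectors $a_1,\dots,a_k$, generally not orthogonal, with $a_j^{\mathsf T}x_i=\breve Z_{ij}$. We call them the axes. Condition 2 implies
$$\operatorname{ave}\,1(i\notin\Omega_j)\,x_ix_i^{\mathsf T}\succeq c\,(I-a_ja_j^{\mathsf T}).\tag{2}$$
Indeed, at $y=\sum_l y_la_l$ the quadratic form on the left is at least $c\|y-y_ja_j\|^2$.

We search for the axes with a moment relaxation (Parrilo, 2000; Lasserre, 2001). A *pseudo-expectation* of degree $2D$ is a linear functional $\mathcal L$ on polynomials of degree at most $2D$ in $v\in\mathbb R^k$ such that $\mathcal L(p^2)\ge0$ and $\mathcal L\{(\|v\|^2-1)p\}=0$ whenever the degrees permit. We do not normalize $\mathcal L(1)$. Evaluation at a unit vector is an example. Every pseudo-expectation satisfies the Cauchy–Schwarz inequality.

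## 3. Main results

### 3.1. Setup

Set $\gamma=1/(192K^3)$ and $\varepsilon=\gamma^{1/2}/4$. The algorithm also uses small constants $\kappa,\delta>0$ and an even polynomial $q$ with $q(0)=1$. These depend only on $K$ and $c$ and are chosen in Section 7.1. Put
$$\phi(t)=\int_0^tq(r)^2\,\mathrm dr,\qquad D=1+\deg\phi .$$
The polynomial $q^2$ imitates a narrow spike at zero, so $\phi$ is increasing and is small on the range of the data.

Let $\bar x_i$ be the projection of $\hat x_i$ onto the ball of radius $h^{-1/(4D)}$, with $\bar x_i=\hat x_i$ if $h=0$. Let $\mathcal S$ be the set of powers of two in $[n^{-1/2}/2,1]$. For $s\in\mathcal S$, let $\mathcal C_s$ be the cone of pseudo-expectations of degree $2D$ for which there are symmetric $k\times k$ matrices $M_1,\dots,M_n$ satisfying, with $S=\mathcal L(vv^{\mathsf T})$,
$$0\preceq M_i\preceq S,\qquad M_i\preceq\mathcal L\{q(sv^{\mathsf T}\bar x_i)^2vv^{\mathsf T}\},\tag{3}$$
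$$\operatorname{ave}\hat x_i^{\mathsf T}M_i\hat x_i\le h^2\mathcal L(1),\tag{4}$$
$$\operatorname{ave}M_i\otimes\hat x_i\hat x_i^{\mathsf T}+h^2S\otimes I\succeq\tfrac c4\,\mathcal L\{vv^{\mathsf T}\otimes(I-vv^{\mathsf T})\},\tag{5}$$
$$\operatorname{ave}\mathcal L\{\phi(sv^{\mathsf T}\bar x_i)^2\}\le\delta^2s^2\mathcal L(1),\tag{6}$$
$$\operatorname{ave}\mathcal L\{\phi(sv^{\mathsf T}\bar x_i)^2vv^{\mathsf T}\}\otimes\bar x_i\bar x_i^{\mathsf T}\preceq\delta^2S\otimes I.\tag{7}$$
These are linear matrix inequalities. The matrix $M_i$ stands for $vv^{\mathsf T}$ times the indicator that row $i$ lies in the hyperplane $v^\perp$. Constraint (5) encodes (2), and $s^2$ is a guess at the proportion of non-zero entries.

For a unit vector $v_0$, define $\operatorname{Refine}(v_0)$ as follows. Take the largest $s\in\mathcal S$ for which some $\mathcal L\in\mathcal C_s$ satisfies
$$\mathcal L(1)=1,\qquad\mathcal L\{(\varepsilon^2-\|v-v_0\|^2)p^2\}\ge0\quad(\deg p\le D-1),\tag{8}$$
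and return $\mathcal L(v)/\|\mathcal L(v)\|$. If there is no such $s$, discard $v_0$. Finally, put
$$G(v)=\operatorname{ave}1(|v^{\mathsf T}\hat x_i|\le h^{2/3})\,\hat x_i\hat x_i^{\mathsf T},$$
and say that $v$ *passes* if the second smallest eigenvalue of $G(v)$ is at least $c/2$.

**Algorithm 1: Rotation to simple structure.**

*Input:* $\widehat U$ and $h$. Start with $\mathcal F=\emptyset$, and perform steps 1–3 for $m=k,k-1,\dots,1$.

1. Find $\mathcal L\in\sum_{s\in\mathcal S}\mathcal C_s$ with $\mathcal L(1)=m$ and $Q=\mathcal L(vv^{\mathsf T})+\sum_{f\in\mathcal F}ff^{\mathsf T}\succeq\gamma I$. Put $u=Q^{-1/2}v$.
2. Repeat the following $n$ times. Draw a $k\times k$ standard Gaussian matrix $H$. Let $y$ be a unit eigenvector for the largest eigenvalue of $\mathcal L\{(u^{\mathsf T}Hu)uu^{\mathsf T}\}$. Let $V$ be the span of the eigenvectors of $\mathcal L\{(y^{\mathsf T}u)^2vv^{\mathsf T}\}$ with eigenvalue above $\kappa$. Record as candidates an $\varepsilon/2$-net of the unit sphere of $V$.
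3. For each candidate $v_0$, compute $v_1=\operatorname{Refine}(v_0)$ and, if $v_1$ passes, $v_2=\operatorname{Refine}(v_1)$. Add to $\mathcal F$ the first $v_2$ that is farther than $\varepsilon$ from every point of $\pm\mathcal F$.

*Output:* the matrix $\widehat Z$ with columns $n^{1/2}\widehat Uf$, $f\in\mathcal F$.

The matrix defining $V$ is positive semidefinite with trace at most one, so $\dim V\le1/\kappa$ and the nets have constant size. The algorithm therefore solves polynomially many semidefinite programs and eigenproblems, each of size polynomial in $n$. The feasible sets are explicitly bounded. As is customary, we treat these subproblems as solved exactly.

### 3.2. Recovery of simple structure

**Theorem 1.** *For every $K$ and $c$ there are constants $C_0$ and $C$ with the following property. Assume Condition 1 and $n\ge N^{C_0}$. Outside an event of probability at most $1/n$, if $Z$ satisfies Condition 2 and the input satisfies (1) with $h\le N^{-C_0}$, then Algorithm 1 returns $\widehat Z$ with*
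$$\min_{\Pi\in\mathcal P(k)}\ \max_{1\le j\le k}\ n^{-1/2}\big\|(\widehat Z\Pi-\breve Z)_{\cdot j}\big\|\le Ch .$$
*In particular, $Z$ is recovered exactly from its column space, up to the order and scale of its columns, in randomized polynomial time.*

The constants do not depend on $k$, on the zero pattern or on the proportions $\theta_j$.

### 3.3. Overlapping degree-corrected blockmodels

Let $Z\in[0,1]^{n\times k}$ satisfy Condition 1, where $Z_{ij}$ is the strength of the membership of node $i$ in community $j$. Let $B$ be symmetric and $\rho\in(0,1]$, and suppose that $P=\rho ZBZ^{\mathsf T}$ has entries in $[0,1]$. Given $Z$, let $A$ be symmetric, with $A_{il}\sim\operatorname{Bernoulli}(P_{il})$ independently for $i\le l$. The constants $K$ and $c$ are fixed, and everything else may vary with $n$. Assume that, with probability tending to one, Condition 2 holds and
$$\rho/N\le P_{il}\le\min(\rho,1-1/N)\ \text{ for all }i,l,\qquad\sigma_k(P)\ge n\rho/N,\tag{9}$$
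where $\sigma_k$ denotes the $k$th largest singular value.

Let $\widehat P=\widehat U\widehat\Lambda\widehat U^{\mathsf T}$ be the best rank-$k$ approximation of $A$. Run Algorithm 1 with $h=(n^{-1}\sum_{i,l}A_{il})^{-3/7}$. Then replace each $f\in\mathcal F$ by a unit eigenvector $\tilde f$ for the smallest eigenvalue of $G(f)$, and let $\widetilde Z$ have columns $n^{1/2}\widehat U\tilde f$.

**Theorem 2.** *There are constants $C_1,C_2$, depending only on $K$ and $c$, with the following property. Suppose that $n\rho\ge\log n$ and $n\rho/N^{C_1}\to\infty$. Then, for a sequence of random matrices $\Pi\in\mathcal P(k)$,*
$$n^{-1/2}\big\|\widetilde Z\Pi-\breve Z-(A-P)P^\dagger\breve Z\big\|_{\mathrm F}=O_{\mathrm P}\{N^{C_2}(n\rho)^{-4/7}\}.\tag{10}$$
*Let $g_l^{\mathsf T}$ and $\hat g_l^{\mathsf T}$ be the rows of $P^\dagger\breve Z$ and $\widehat P^\dagger\widetilde Z\Pi$, where $\dagger$ denotes the Moore–Penrose inverse, and put*
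$$\Gamma_i=\sum_lP_{il}(1-P_{il})g_lg_l^{\mathsf T},\qquad\widehat\Gamma_i=\sum_l(A_{il}-\widehat P_{il})^2\hat g_l\hat g_l^{\mathsf T}.$$
*If the node $i$ is chosen independently and uniformly at random, then for any deterministic unit vectors $w=w_n\in\mathbb R^k$,*
$$w^{\mathsf T}\widehat\Gamma_i^{-1/2}(\Pi^{\mathsf T}\widetilde Z_i-\breve Z_i)\longrightarrow\mathcal N(0,1)$$
*in distribution. The same holds with $\Gamma_i$ in place of $\widehat\Gamma_i$.*

### 3.4. Coda to main results

With $\widehat\Sigma=n^{-1}Z^{\mathsf T}Z$ and $J=\operatorname{diag}(\tau)^{-1}B^{-1}\widehat\Sigma^{-1}$,
$$n\rho\,\Gamma_i=J\Big\{n^{-1}\sum_lZ_i^{\mathsf T}BZ_l\,(1-\rho Z_i^{\mathsf T}BZ_l)\,Z_lZ_l^{\mathsf T}\Big\}J^{\mathsf T}.$$
When each node has one membership, this is the empirical version of the covariance in Theorem 3 of Cape (2024). The same formula therefore governs overlapping memberships once varimax is replaced by an appropriate rotation. We centre using the empirical scales $\tau_j$, whose own fluctuations need not be negligible in dense graphs.

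The proof of Theorem 1 must show that a hyperplane containing many rows is normal to an axis, using only inequalities that hold for pseudo-expectations. The main observation is that the spike $q^2$ is the derivative of the small polynomial $\phi$. Integrating by parts in one entry of $Z$ at a time bounds the mass near a hyperplane by a covariance with $\phi$, which (6) and (7) make small. No bound on higher moments of general linear combinations of the columns is needed.

Correlation creates a second difficulty. An average of many correlated columns carries almost none of the perturbation, so it can look sparse to every polynomial of fixed degree. Such higher-order factors may be feasible for the relaxation. The constraint $Q\succeq\gamma I$ nevertheless forces mass onto a true axis. The rounding step locates that axis, and the test removes false candidates.

Several ingredients are borrowed. Row-selection variables and polynomial spikes come from list-decodable learning (Karmalkar et al., 2019; Raghavendra and Yau, 2020; Bakshi and Kothari, 2021). Bakshi et al. (2024) give anti-concentration certificates of quasi-polynomial size beyond the Gaussian case. Spectral constraints on pseudo-moments and rounding by Gaussian contraction are due to Ma et al. (2016). Awasthi and Vijayaraghavan (2018) also generate candidates and then test them. The identity behind Lemma 2 is the classical zero-bias identity (Goldstein and Reinert, 1997).

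## 4. Examples

### 4.1. Patterns that satisfy Thurstone's condition

**Proposition 1.** *Let $Z$ satisfy Condition 1, and fix $\alpha\in(0,1)$ and $L\ge0$. Suppose that $n\ge N^{C}$, for a sufficiently large $C$ depending on $K,\alpha,L$. Each statement below holds with probability at least $1-1/n$.*

*(a) Suppose that $|\Omega_l\setminus\Omega_j|\ge\alpha|\Omega_l|$ for all $j\ne l$, and that each row has at most $L$ entries with non-zero mean. Then Condition 2 holds with $c=\alpha/\{96K^3(L+1)\}$.*

*(b) If each entry of $Z$ is independently set to zero with probability $\alpha$, then the resulting matrix satisfies Condition 2 with $c=\alpha/4$.*

For an illustration of (b), take any matrix with entries in $[0,1]$, perturb its entries by $\operatorname{Uniform}[0,0.01]$ noise, and delete one per cent of them at random. Theorem 1, applied conditionally on the deletions, recovers the result from its column space. Here a typical row loads on 99 per cent of the factors.

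For an illustration of (a), take $k=3$ and assign one third of the nodes to each pair of communities, with $\operatorname{Uniform}[1/4,1/2]$ strengths. There are no pure nodes. Theorem 2 applies for every fixed full-rank symmetric $B\in(0,1)^{3\times3}$. Two columns of $Z$ have limiting mean product $3/64$ and limiting covariance $-1/64$. Hence no orthogonal rotation of the orthonormal embedding is consistent, with or without centring.

### 4.2. Criteria of fixed degree

**Proposition 2.** *For every $m$ there is a law $\alpha\delta_0+(1-\alpha)f(t)\,\mathrm dt$ whose first $m$ moments are standard Gaussian, where $\delta_0$ is the point mass at zero, $\alpha\in(0,1/2]$, and the density $f$ satisfies the bounds in Condition 1 with $K=12$.*

A matrix with independent entries from this law is covered by Theorem 1, through Proposition 1(b). Yet the moments of its rows up to order $m$ are invariant under orthogonal transformations, so no criterion based on those moments identifies the axes at the population level. The case $m=4$ includes the unnormalized varimax, quartimax, equamax and oblimin criteria. A moment method that works in the generality of Theorem 1 must use a degree that grows as $c\to0$.

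## 5. Extensions

Theorem 1 is not specific to networks. Suppose that a rectangular data matrix equals $ZY^{\mathsf T}+E$, where $Y$ has full column rank and $E$ is arbitrary. If $\|E\|\le\sigma_k(ZY^{\mathsf T})/2$, then its leading $k$ left singular vectors satisfy (1) with $h=3\|E\|/\sigma_k(ZY^{\mathsf T})$. This covers the signal-plus-noise form of the semiparametric factor model. When $E=0$, it gives exact complete dictionary learning with no condition on the dictionary $Y$ beyond its rank.

Condition 1 may also be imposed conditionally on latent variables. The rows may thus be drawn from any mixture of product laws that satisfy its bounds. Degree parameters, general factors and hierarchies among the factors can all be placed in the mixing variable.

## 6. Discussion

Once the non-zero entries have a little independent variation, Thurstone's rank condition is enough to find the axes efficiently and to support inference. Independence of the factors, leptokurtosis and pure rows are not needed.

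The results have limits. The perturbation has fixed size, and we do not know whether it may shrink polynomially with $k$. Discrete loadings are not covered. Departures from exact zeros are allowed only through $h$, which must be polynomially small in $N$. The theorems therefore complement the varimax theory, which covers some factors with no zeros at all. It would be valuable to determine the smallest possible exponent $C_0$ and to find a practical algorithm with a comparable guarantee.

## 7. Supplementary Material

### 7.1. Conventions and auxiliary results

The constants are chosen in the following order.

- $\kappa$ is small enough for Lemma 8.
- An auxiliary constant $\eta\in(0,1/2)$, and then $\delta$, are small enough for Lemmas 5 and 6.
- $q$ comes from Lemma 1, with $\delta_*$ a multiple of $\delta$ small enough for Lemma 4. For small $\delta_*$ it is non-constant, so $D\ge3$.
- $C_0$ is chosen last.

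In Sections 7.1–7.4, $C$ denotes a constant that depends on $K$ and $c$ but not on these choices, and $C_\eta$ may also depend on $\eta$. The letter $C'$ denotes a constant that may depend on every choice except $C_0$. The symbol $\vartheta$ denotes any quantity bounded by $N^{C'}(h+1/n)^{1/C'}$. Since $N\ge2$, a large $C_0$ makes each occurrence of $\vartheta$ smaller than any prescribed negative power of $N$.

**Lemma 1.** *For each $\delta_*>0$ there is an even polynomial $q$ with $q(0)=1$ and $|\phi(t)|\le\delta_*e^{|t|/(20K)}$ for all real $t$.*

*Proof.* By Bernstein's weighted approximation theorem (see Lubinsky, 2007), for any $a>0$, every compactly supported continuous function is a limit of polynomials in the norm $\sup_t|f(t)|e^{-a|t|}$. Let $g(t)=(1-|t|/r)_+$ with $r\le1/2$. Choose a polynomial $q_0$ with $|q_0-g|\le re^{|t|/(40K)}$, and symmetrize to make it even. Then $q=q_0/q_0(0)$ satisfies $q^2\le8g^2+8r^2e^{|t|/(20K)}$. Hence $|\phi(t)|\le8r+160Kr^2e^{|t|/(20K)}$. Take $r$ small. ∎

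For a random variable with a density, call the interval between its $\eta$ and $1-\eta$ quantiles its *central interval*.

**Lemma 2.** *Let $\xi$ satisfy the bounds in Condition 1, with mean $\mu$ and central interval $\mathcal I$. Then $|t|\le\log(K/\eta)$ on $\mathcal I$. For every polynomial $f$ with $f'\ge0$ on $\mathbb R$,*
$$\mathbb E\{f'(\xi)1(\xi\in\mathcal I)\}\le4K^2\eta^{-3}\,\mathbb E\{(\xi-\mu)f(\xi)\}.$$

*Proof.* The first claim is Markov's inequality. With $\xi'$ an independent copy of $\xi$,
$$\mathbb E\{(\xi-\mu)f(\xi)\}=\int f'(t)\zeta(t)\,\mathrm dt,\qquad\zeta(t)=\mathbb E\{(\xi-\xi')1(\xi'\le t<\xi)\}\ge0 .$$
For $t\in\mathcal I$, we have $\operatorname{pr}(\xi'\le t)\ge\eta$ and $\operatorname{pr}\{\xi>t+\eta/(2K)\}\ge\eta/2$. Thus $\zeta(t)\ge\eta^3/(4K)$ on $\mathcal I$, while the density of $\xi$ is at most $K$. ∎

Let $\mu_{ij}=\mathbb EZ_{ij}$. Let $\chi_{ij}$ indicate that $i\in\Omega_j$ and that $Z_{ij}$ lies in its central interval. Define $\mathcal E$ as the event that all of the following averages are within $n^{-1/4}$ of their expectations:

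- $\operatorname{ave}\omega_{ij}\,p(Z_i)$, for every $j$, every monomial $p$ of degree at most $2D+2$, and each of the weights $\omega_{ij}=1$, $1(i\in\Omega_j)$ and $\chi_{ij}$;
- $\operatorname{ave}1(i\in\Omega_j,\ |t^{\mathsf T}Z_i|\le r)$, for every $j$, $t\in\mathbb R^k$ and $r\ge0$.

An average of the first kind has twelfth central moment at most $C'n^{-6}$, and there are at most $N^{C'}$ such averages. For the second kind, slabs cut out at most $(n+1)^{2k+2}$ subsets of $n$ points. The Vapnik–Chervonenkis inequality, whose symmetrization proof needs only independence, bounds the failure probability by $8k(n+1)^{2k+2}\exp(-n^{1/2}/32)$. Hence $\operatorname{pr}(\mathcal E^c)\le n^{-2}$. Through Section 7.4 we work on $\mathcal E$ and assume the hypotheses of Theorem 1.

Let $b_1,\dots,b_k$ be the basis dual to $a_1,\dots,a_k$. Define the linear forms $\ell_j=b_j^{\mathsf T}v$ and $t_j=\ell_j/\tau_j$, so that
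$$v=\sum_j\ell_ja_j,\qquad x_i=\sum_jZ_{ij}b_j/\tau_j,\qquad v^{\mathsf T}x_i=\sum_jt_jZ_{ij}.$$
Put $e_i=\hat x_i-x_i$, so that $\operatorname{ave}e_ie_i^{\mathsf T}\preceq h^2I$.

Let $Z'$ be an independent copy of $Z$. Define $x_i'=\sum_jZ'_{ij}b_j/\tau_j$ with the *same* $b_j$ and $\tau_j$, and define $\omega'_{ij}$ and $\chi'_{ij}$ from $Z'$. The expectation $\mathbb E'$ integrates over $Z'$ only. In particular, it holds fixed any pseudo-expectation computed from the data.

**Lemma 3.** *(a) The matrix $Z$ has rank $k$, and*
$$\frac{\theta_j}{24K^2}\le\tau_j^2\le4K\theta_j,\qquad\sum_ja_ja_j^{\mathsf T}\succeq2\gamma I,\qquad\sum_jb_jb_j^{\mathsf T}\preceq\gamma^{-1}I,\qquad\mathbb E'\operatorname{ave}x_i'x_i'^{\mathsf T}\preceq2I .$$

*(b) We have $\operatorname{ave}\|x_i\|^{2D+2}\le N^{C'}$. For monomials $p_1,p_2$ of total degree at most $2D$,*
$$\operatorname{ave}|p_1(\bar x_i)-p_1(x_i)|\,|p_2(x_i)|\le\vartheta .$$

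*(c) Let $f(v,\bar x,x)$ be a possibly data-dependent polynomial with coefficients bounded by $N^{C'}$, of degree at most $2D$ in $v$ and at most $2D$ in $(\bar x,x)$. For every pseudo-expectation $\mathcal L$ and each of the weights above,*
$$\big|\operatorname{ave}\omega_{ij}\,\mathcal Lf(v,\bar x_i,x_i)-\mathbb E'\operatorname{ave}\omega'_{ij}\,\mathcal Lf(v,x_i',x_i')\big|\le\vartheta\,\mathcal L(1).$$
*Suppose instead that $f=\sum_{l,r}d_ld_rf_{lr}$, where $d\in\mathbb R^k$ is linear in $v$ and the $f_{lr}$ are such polynomials of degree at most $2D-2$ in $v$. Then the bound is $\vartheta\,\mathcal L(\|d\|^2)$.*

*Proof.* (a) For $i\in\Omega_j$, the density bound gives $\operatorname{var}Z_{ij}\ge1/(12K^2)$, and the tail bound gives $\mathbb EZ_{ij}^2\le2K$. Thus $\mathbb E\widehat\Sigma\succeq\operatorname{diag}(\theta)/(12K^2)$, while $\|\widehat\Sigma-\mathbb E\widehat\Sigma\|\le kn^{-1/4}$. This gives $\widehat\Sigma\succeq\operatorname{diag}(\theta)/(24K^2)$ and the bounds on $\tau_j$. It also gives $\mathbb E\widehat\Sigma\preceq2\widehat\Sigma$, which is the last claim.

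The Gram matrix of the $a_j$ is $\operatorname{diag}(\tau)^{-1}\widehat\Sigma\operatorname{diag}(\tau)^{-1}\succeq2\gamma I$. It has the same spectrum as $\sum_ja_ja_j^{\mathsf T}$, whose inverse is $\sum_jb_jb_j^{\mathsf T}$.

(b) The moment bound follows from (a) and $\mathcal E$. The second claim is trivial if $h=0$. Otherwise let $R=h^{-1/(4D)}\ge1$. If $\|x_i\|\le R$, then $\|\bar x_i-x_i\|\le\|e_i\|$, and the summand is at most $2DR^{2D}\|e_i\|$. If $\|x_i\|>R$, the summand is at most $2\|x_i\|^{2D+2}/R^2$. The average is therefore at most $2D(kh)^{1/2}+N^{C'}h^{1/(2D)}$.

(c) The sphere constraint gives $\mathcal L(p^2p_1^2)\le\mathcal L(p^2)$ for any polynomial $p$ and monomial $p_1$ with $\deg(pp_1)\le D$. By Cauchy–Schwarz, $|\mathcal L(p_1)|\le\mathcal L(1)$ for monomials of degree at most $2D$. Likewise, $|\mathcal L(d_ld_rp_1)|\le\mathcal L(\|d\|^2)$ for monomials of degree at most $2D-2$. Expand $f$ into its at most $N^{C'}$ monomials, and replace $\bar x_i$ by $x_i$ using (b). Then write $x_i$ in terms of $Z_i$ and apply the definition of $\mathcal E$ to each term. ∎

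### 7.2. Feasibility of the axes

Let $s_j$ be the element of $\mathcal S$ in $(\theta_j^{1/2}/2,\theta_j^{1/2}]$. Because $q$ is even, each $\mathcal C_s$ is invariant under $v\mapsto-v$. Statements about $a_j$ therefore also apply to $-a_j$.

**Lemma 4.** *Evaluation at $a_j$ belongs to $\mathcal C_{s_j}$.*

*Proof.* Write $a=a_j$ and $s=s_j$. Take $M_i=w_iaa^{\mathsf T}$, where
$$w_i=1(i\notin\Omega_j)\min\{1,q(sa^{\mathsf T}\bar x_i)^2\}.$$
Then (3) holds. For $i\notin\Omega_j$ we have $a^{\mathsf T}x_i=0$, which gives (4).

For the same rows, $1-w_i\le|q(sa^{\mathsf T}\bar x_i)^2-q(sa^{\mathsf T}x_i)^2|$. Since these $x_i$ are orthogonal to $a$, Lemma 3(b) and (2) give
$$\operatorname{ave}w_ix_ix_i^{\mathsf T}\succeq(c-\vartheta)(I-aa^{\mathsf T}).$$
Now (5) follows from $\hat x_i\hat x_i^{\mathsf T}\succeq x_ix_i^{\mathsf T}/2-e_ie_i^{\mathsf T}$.

Put $\phi_i=\phi(sa^{\mathsf T}x_i')=\phi(sZ'_{ij}/\tau_j)$, which vanishes for $i\notin\Omega_j$. Since $s/\tau_j\le5K$, Lemma 1 gives $\phi_i^2\le\delta_*^2\exp(|Z'_{ij}|/2)$. Hence, for $i\in\Omega_j$,
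$$\mathbb E'\phi_i^2\le C\delta_*^2,\qquad\mathbb E'\{\phi_i^2(Z'_{ij}-\mu_{ij})^2\}\le C\delta_*^2\operatorname{var}Z_{ij}.$$
By Lemma 3(c), the left side of (6) is at most $C\delta_*^2\theta_j+\vartheta\le\delta^2s^2$.

For a unit vector $y$, write $y^{\mathsf T}x_i'$ as a multiple of $Z'_{ij}-\mu_{ij}$ plus a term independent of $Z'_{ij}$. These two terms are orthogonal in $L^2$, so the preceding display gives
$$\mathbb E'\{\phi_i^2(y^{\mathsf T}x_i')^2\}\le C\delta_*^2\,\mathbb E'(y^{\mathsf T}x_i')^2 .$$
By Lemma 3(a,c), $\operatorname{ave}\phi(sa^{\mathsf T}\bar x_i)^2(y^{\mathsf T}\bar x_i)^2\le C\delta_*^2+\vartheta\le\delta^2$. This is (7). ∎

### 7.3. Consequences of the constraints

For $\mathcal L\in\mathcal C_s$, define
$$\nu_j=\mathcal L(\ell_j^2),\qquad r_j=\mathcal L\big[\ell_j^2\{1-(a_j^{\mathsf T}v)^2\}\big],\qquad J_j=\operatorname{ave}(b_j^{\mathsf T}M_ib_j)(a_j^{\mathsf T}x_i)^2 .$$
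All three are non-negative, and $\sum_j\nu_j\le\mathcal L(1)/\gamma$. Evaluate the quadratic forms in (5) at $b_j\otimes a_j$. Using $M_i\preceq S$ and $(a_j^{\mathsf T}\hat x_i)^2\le2(a_j^{\mathsf T}x_i)^2+2(a_j^{\mathsf T}e_i)^2$, we obtain
$$\tfrac c4\,r_j\le2J_j+3h^2\nu_j.\tag{11}$$
Only rows in $\Omega_j$ contribute to $J_j$. We call such a row central if $\chi_{ij}=1$, and extreme otherwise.

**Lemma 5.** *For every $s\in\mathcal S$ and $\mathcal L\in\mathcal C_s$, we have $\sum_jr_j\le\kappa\,\mathcal L(1)$.*

*Proof.* For $i\in\Omega_j$, Cauchy–Schwarz gives $\mathbb E\{(1-\chi_{ij})Z_{ij}^2\}\le C\eta^{1/2}$. Since $M_i\preceq S$ and $\theta_j\le C\tau_j^2$, the extreme rows contribute at most $(C\eta^{1/2}+\vartheta)\nu_j$ to $J_j$.

On central rows $Z_{ij}^2\le C_\eta$. By (3) and Lemma 3(c), these rows contribute at most
$$C_\eta\,\mathbb E'\operatorname{ave}\chi'_{ij}\,\mathcal L\{t_j^2q(sv^{\mathsf T}x_i')^2\}+\vartheta\mathcal L(1).$$
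Let $\psi(t)=\phi(st)/s$. Its coefficients are bounded uniformly in $s\le1$. With the other entries of $Z'$ fixed, $\mathcal L\{t_j\psi(v^{\mathsf T}x_i')\}$ is a polynomial in $Z'_{ij}$ with derivative $\mathcal L\{t_j^2q(sv^{\mathsf T}x_i')^2\}\ge0$. Apply Lemma 2 to it and sum over $j$. The total central contribution is at most
$$C_\eta\,\mathbb E'\operatorname{ave}\mathcal L\{X_i\,\psi(v^{\mathsf T}x_i')\}+\vartheta\mathcal L(1),$$
where
$$X_i=\sum_jt_j(Z'_{ij}-\mu_{ij})=v^{\mathsf T}(x_i'-\mathbb E'x_i').$$

Positivity on squares gives $2\mathcal L(X_i\psi)\le\delta\mathcal L(X_i^2)+\delta^{-1}\mathcal L(\psi^2)$. Lemma 3(a) gives $\mathbb E'\operatorname{ave}\mathcal L(X_i^2)\le2\mathcal L(1)$. Constraint (6) and Lemma 3(c) give $\mathbb E'\operatorname{ave}\mathcal L(\psi^2)\le(\delta^2+\vartheta)\mathcal L(1)$. Summing (11) over $j$ therefore yields
$$\sum_jr_j\le(C\eta^{1/2}+C_\eta\delta+\vartheta)\,\mathcal L(1).$$
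Choose $\eta$, and then $\delta$, small enough. ∎

**Lemma 6.** *If $\|v_0-a_j\|\le\varepsilon$, then $\operatorname{Refine}(v_0)$ is defined and lies within $Ch$ of $a_j$.*

*Proof.* Write $a=a_j$ and $b=b_j$. By Lemma 4, evaluation at $a$ is feasible at scale $s_j$. The selected scale thus satisfies $s\ge s_j$, so $\tau_j/s\le C$. Let $\mathcal L$ be the selected solution, and put
$$d=v-\ell_ja,\qquad\Delta=\mathcal L(\|d\|^2).$$
The form $d^{\mathsf T}x_i'=\sum_{l\ne j}t_lZ'_{il}$ does not involve $Z'_{ij}$.

We first bound $r_j$ from below. We have
$$4\varepsilon^2-\|v-a\|^2=2(\varepsilon^2-\|v-v_0\|^2)+2(\varepsilon^2-\|v_0-a\|^2)+\|v-2v_0+a\|^2,$$
and $\gamma^{-1}\|v-a\|^2-(\ell_j-1)^2$ is a sum of squares. As $4\varepsilon^2/\gamma=1/4$, constraint (8) gives $\mathcal L[\{1/4-(\ell_j-1)^2\}p^2]\ge0$ for $\deg p\le D-1$. Adding $(\ell_j-1/2)^2p^2$ once, and then again, gives
$$\mathcal L(\ell_jp^2)\ge\tfrac12\mathcal L(p^2),\qquad\mathcal L(\ell_j^2p^2)\ge\tfrac14\mathcal L(p^2).\tag{12}$$
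Let $v^\perp=v-(a^{\mathsf T}v)a$. Then $d=v^\perp-(b^{\mathsf T}v^\perp)a$. Since $a^{\mathsf T}b=1$, we have $\|d\|^2\le\|b\|^2\|v^\perp\|^2$ as quadratic forms. Hence
$$r_j=\mathcal L(\ell_j^2\|v^\perp\|^2)\ge\gamma\Delta/4 .$$

Next we bound $J_j$. Put $y_i=x_i-(a^{\mathsf T}x_i)b$, so that $v^{\mathsf T}y_i=d^{\mathsf T}x_i$ and $(a^{\mathsf T}x_i)b=\hat x_i-e_i-y_i$. By (4), $M_i\preceq S$ and $\operatorname{tr}S=1$,
$$J_j\le6h^2+3\operatorname{ave}1(i\in\Omega_j)\,y_i^{\mathsf T}M_iy_i .$$
On extreme rows, use $y_i^{\mathsf T}M_iy_i\le\mathcal L\{(d^{\mathsf T}x_i)^2\}$. The indicator $\chi'_{ij}$ is independent of $d^{\mathsf T}x_i'$. By Lemma 3(a) and the second part of Lemma 3(c), these rows contribute at most $(4\eta+\vartheta)\Delta$ to the last average.

By (3) and the same part of Lemma 3(c), the central rows contribute at most
$$\mathbb E'\operatorname{ave}\chi'_{ij}\,\mathcal L\{q(sv^{\mathsf T}x_i')^2(d^{\mathsf T}x_i')^2\}+\vartheta\Delta.\tag{13}$$
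As a polynomial in $Z'_{ij}$, the quantity $\mathcal L\{\phi(sv^{\mathsf T}x_i')(d^{\mathsf T}x_i')^2\}$ has derivative
$$\frac s{\tau_j}\mathcal L\{\ell_j\,q(sv^{\mathsf T}x_i')^2(d^{\mathsf T}x_i')^2\}\ge\frac s{2\tau_j}\mathcal L\{q(sv^{\mathsf T}x_i')^2(d^{\mathsf T}x_i')^2\}\ge0,$$
by (12). Lemma 2 therefore bounds the first term of (13) by
$$C_\eta\,\mathbb E'\operatorname{ave}\mathcal L\{(Z'_{ij}-\mu_{ij})\phi(sv^{\mathsf T}x_i')(d^{\mathsf T}x_i')^2\}.$$
By positivity on squares, this is at most
$$C_\eta\,\mathbb E'\operatorname{ave}\mathcal L\big[\{\delta(Z'_{ij}-\mu_{ij})^2+\delta^{-1}\phi(sv^{\mathsf T}x_i')^2\}(d^{\mathsf T}x_i')^2\big].$$
The first summand contributes at most $C_\eta\delta\Delta$, by independence. Evaluating (7) at the coefficient vector of the bilinear form $(v,x)\mapsto d^{\mathsf T}x$ gives
$$\operatorname{ave}\mathcal L\{\phi(sv^{\mathsf T}\bar x_i)^2(d^{\mathsf T}\bar x_i)^2\}\le\delta^2\Delta .$$
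By Lemma 3(c), the second summand contributes at most $(C_\eta\delta+\vartheta)\Delta$.

Substituting these bounds into (11) gives
$$c\gamma\Delta/16\le Ch^2+(C\eta+C_\eta\delta+\vartheta)\Delta .$$
For small $\eta$, and then small $\delta$, we obtain $\Delta\le Ch^2$. Finally, $\mathcal L(v)=\mathcal L(\ell_j)a+\mathcal L(d)$, where $\mathcal L(\ell_j)\ge1/2$ and $\|\mathcal L(d)\|\le\Delta^{1/2}$. Normalizing proves the claim. ∎

**Lemma 7.** *A unit vector within $Ch$ of some $\pm a_j$ passes. A unit vector that passes is within $\varepsilon$ of some $\pm a_j$.*

*Proof.* Let $T=\{i:|v^{\mathsf T}\hat x_i|\le h^{2/3}\}$. If $\|v-a_j\|\le Ch$, then $\operatorname{ave}(v^{\mathsf T}\hat x_i-a_j^{\mathsf T}x_i)^2\le Ch^2$. Thus at most $Ch^{2/3}n$ rows lie outside both $\Omega_j$ and $T$. By (2), Cauchy–Schwarz and Lemma 3(b),
$$G(v)\succeq c(I-a_ja_j^{\mathsf T})-\vartheta I,$$
so $v$ passes.

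Conversely, suppose that $v$ passes. Since $1\le\sum_j|b_j^{\mathsf T}v|$, some $j$ has $|b_j^{\mathsf T}v|\ge1/k$. For $i\in\Omega_j$, the variable $v^{\mathsf T}x_i'$ then has density at most $Ck$. At most $h^{2/3}n$ rows have $|v^{\mathsf T}e_i|>h^{2/3}$. The uniform slab bound in $\mathcal E$ now gives $|T\cap\Omega_j|\le\vartheta n$. Consequently
$$a_j^{\mathsf T}G(v)a_j\le2h^2+2(\vartheta\operatorname{ave}\|x_i\|^4)^{1/2}\le\vartheta,\qquad v^{\mathsf T}G(v)v\le h^{4/3}.$$
All but one eigenvalue of $G(v)$ are at least $c/2$. Up to sign, both $v$ and $a_j$ are therefore within $\vartheta\le\varepsilon/2$ of the remaining eigenvector. ∎

### 7.4. Rounding and the proof of Theorem 1

**Lemma 8.** *Suppose that the $k-m$ elements of $\mathcal F$ are within $Ch$ of distinct axes, up to sign. Then step 1 is feasible. Each repetition in step 2 produces, with probability at least $(4k)^{-C'}$, a candidate within $\varepsilon$ of one of the other $m$ axes.*

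*Proof.* By Lemma 4, the sum of the evaluations at the remaining axes belongs to $\sum_s\mathcal C_s$. It has $Q\succeq(2\gamma-Ckh)I\succeq\gamma I$, so step 1 is feasible.

Let $\mathcal L$ be any solution of step 1, and define $\nu_j,r_j$ as before. By linearity and Lemma 5, $\sum_j(\gamma\nu_j+r_j/\kappa)\le2m$. Some remaining $j$ thus has $\nu_j\le2/\gamma$ and $r_j\le2\kappa$. Fix this $j$, and put $\alpha=Q^{-1/2}a_j$ and $\beta=Q^{1/2}b_j$. Since $\|b_j\|\ge1$, and $b_j$ is orthogonal to the axes already found,
$$\gamma\le\|\beta\|^2=\nu_j+\sum_{f\in\mathcal F}(f^{\mathsf T}b_j)^2\le\nu_j+\gamma/2 .$$
It follows that $\nu_j\ge\|\beta\|^2/2\ge\gamma/2$. Also $\alpha^{\mathsf T}\beta=1$, so $\|\alpha\|^2\ge\gamma/4$.

The matrix $S_j=\mathcal L(\ell_j^2vv^{\mathsf T})$ is positive semidefinite, with trace $\nu_j$ and $a_j^{\mathsf T}S_ja_j=\nu_j-r_j$. Hence
$$\|S_j-\nu_ja_ja_j^{\mathsf T}\|\le C\kappa^{1/2}.\tag{14}$$
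Let $\Phi(H)=\mathcal L\{(u^{\mathsf T}Hu)uu^{\mathsf T}\}$ and $H_0=\beta\beta^{\mathsf T}/\|\beta\|^2$. Since $\beta^{\mathsf T}u=\ell_j$, (14) gives
$$\big\|\Phi(H_0)-\nu_j\|\beta\|^{-2}\alpha\alpha^{\mathsf T}\big\|\le C\kappa^{1/2}.\tag{15}$$

We next show that $\Phi(H)$ is close to a multiple of $\Phi(H_0)$ with inverse polynomial probability. Write $\Phi(H)=\sum_{l,r}H_{lr}\Phi_{lr}$, where $\Phi_{lr}=\mathcal L(u_lu_ruu^{\mathsf T})$. Note that $\mathcal L(uu^{\mathsf T})\preceq I$, and that $\|u\|^2\le\|v\|^2/\gamma$ as quadratic forms. For a cubic $p=\sum_{l,r}u_lu_r(z_{lr}^{\mathsf T}u)$ with $\sum_{l,r}\|z_{lr}\|^2=1$, Lagrange's identity gives
$$\mathcal L(p^2)\le\mathcal L\Big\{\|u\|^4\sum_{l,r}(z_{lr}^{\mathsf T}u)^2\Big\}\le\gamma^{-2}.$$
Taking the supremum over such cubics, for any unit vector $z$ we get
$$\sum_{l,r}\|\Phi_{lr}z\|^2=\sup_p\,[\mathcal L\{p\,z^{\mathsf T}u\}]^2\le\gamma^{-2}.$$

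For symmetric $k\times k$ coefficients, Theorem 4.1 of Tropp (2012) states that
$$\operatorname{pr}\{\|\Phi(H)\|\ge t\}\le2k\exp\Big\{-t^2\Big/\Big(2\Big\|\sum_{l,r}\Phi_{lr}^2\Big\|\Big)\Big\}.$$
Set $t_0^2=2\log(4k)/(\gamma^2\kappa)$, and consider the event
$$\mathcal A=\{\|\Phi(H)/t_0-\Phi(H_0)\|\le\kappa^{1/2}\}.$$
It has probability at least $1/2$ when the mean of $H$ is shifted to $t_0H_0$. The likelihood ratio for this shift has second moment $\exp(t_0^2)$. By Cauchy–Schwarz, the unshifted probability of $\mathcal A$ is at least $\exp(-t_0^2)/4\ge(4k)^{-C'}$.

On $\mathcal A$, (15) shows that the leading eigenvector $y$ satisfies
$$(y^{\mathsf T}\alpha)^2\ge\|\alpha\|^2-C\kappa^{1/2}\ge\gamma/8,$$
provided $\kappa$ is small. For a unit vector $z\perp V$,
$$|y^{\mathsf T}Q^{-1/2}S_jz|=|\mathcal L\{\ell_j^2(y^{\mathsf T}u)(z^{\mathsf T}v)\}|\le\{\mathcal L(\ell_j^4)\,\kappa\}^{1/2}\le C\kappa^{1/2},$$
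because $\mathcal L(\ell_j^4)\le\nu_j/\gamma$. By (14), the left side is at least $\nu_j|y^{\mathsf T}\alpha|\,|a_j^{\mathsf T}z|-C\kappa^{1/2}$. Hence $a_j$ is within $C\kappa^{1/2}$ of $V$. Choose $\kappa$ so that this distance is at most $\varepsilon/4$. Some unit vector of $V$ is then within $\varepsilon/2$ of $a_j$, and some point of the net is within $\varepsilon$. ∎

*Proof of Theorem 1.* We show by induction that the hypothesis of Lemma 8 holds after every round. It holds trivially at the start. In a given round, except with probability $\exp\{-n(4k)^{-C'}\}\le n^{-3}$, some candidate is within $\varepsilon$ of a remaining axis. By Lemmas 6 and 7, this candidate yields a vector $v_2$ within $Ch$ of that axis. Distinct axes satisfy $\|a_j\pm a_l\|\ge2\gamma^{1/2}=8\varepsilon$, so this $v_2$ is eligible, and step 3 adds a vector.

By the same lemmas, *every* $v_2$ computed in step 3 is within $Ch$ of some axis, up to sign. An eligible one corresponds to a new axis, since $2Ch<\varepsilon$. The constant is always that of Lemma 6, so errors do not accumulate across rounds.

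After $k$ rounds, we may order and sign $\mathcal F$ so that $\|f_j-a_j\|\le Ch$ for every $j$. Then
$$n^{-1/2}\|n^{1/2}\widehat Uf_j-\breve Z_{\cdot j}\|=\|\widehat Uf_j-Ua_j\|\le(C+1)h .$$
The total failure probability is at most $n^{-2}+kn^{-3}\le1/n$. ∎

### 7.5. Asymptotic normality in overlapping graph embeddings

*Proof of Theorem 2.* Put $E=A-P$ and $\sigma=(n\rho)^{-1/2}$. Write $O^*(t)$ for $O_{\mathrm P}(N^Ct)$, where $C$ now denotes any constant depending on $K$ and $c$. Choose $C_1$ large enough that $N^C\sigma^{1/7}\to0$ for every exponent $C$ arising below. Sums and maxima over $j\le k$ are absorbed in this notation.

*Step 1: the subspace.* Theorem 5.2 of Lei and Rinaldo (2015) gives $\|A-P\|=O_{\mathrm P}(d^{1/2})$ for independent edges whenever $d\ge\max(n\max_{i,l}P_{il},\log n)$. Thus $\|E\|=O_{\mathrm P}(\sigma^{-1})$. By (9) and Weyl's inequality, $\|P^\dagger\|$ and $\|\widehat\Lambda^{-1}\|$ are $O^*(\sigma^2)$.

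Choose the basis $U$ so that $U^{\mathsf T}\widehat U$ is symmetric and positive semidefinite. From
$$(I-UU^{\mathsf T})\widehat U=(I-UU^{\mathsf T})E\widehat U\widehat\Lambda^{-1}$$
we get $\|\widehat U-U\|=O^*(\sigma)$ and $\|U^{\mathsf T}\widehat U-I\|=O^*(\sigma^2)$. Moreover, $UU^{\mathsf T}\widehat U\widehat\Lambda^{-1}=P^\dagger(\widehat U-E\widehat U\widehat\Lambda^{-1})$, so
$$\|\widehat U\widehat\Lambda^{-1}-P^\dagger U\|=O^*(\sigma^3).\tag{16}$$

For a deterministic diagonal matrix $W$ with entries in $\{0,1\}$, the norm $\|U^{\mathsf T}WEU\|_{\mathrm F}$ does not depend on the choice of basis. Its second moment given $Z$ is at most $2k^2$. Hence
$$\|U^{\mathsf T}WEP^\dagger U\|=O^*(\sigma^2).\tag{17}$$
Combining these bounds, with $W=I$, gives
$$\|\widehat U-U-EP^\dagger U\|=O^*(\sigma^2).\tag{18}$$

*Step 2: the rotation.* With probability tending to one, the mean degree lies in $[n\rho/(2N),2n\rho]$. Thus $h=O^*(\sigma^{6/7})$ and $h^{-1}=O^*(\sigma^{-6/7})$. In particular, the hypotheses of Theorem 1 hold with probability tending to one. Order and sign $\mathcal F$ so that $\|f_j-a_j\|\le Ch$.

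By Lemma 7, $f_j$ passes. After a choice of sign, it follows that
$$\|\tilde f_j-a_j\|\le C\|G(f_j)a_j\|.$$
Let $T=\{i:|f_j^{\mathsf T}\hat x_i|\le h^{2/3}\}$, and let $T_*$ be the symmetric difference of $T$ and $\Omega_j^c$. Put $\xi_i=f_j^{\mathsf T}\hat x_i-\breve Z_{ij}$, so that $\operatorname{ave}\xi_i^2\le Ch^2$.

A row in $T_*$ has either $|\xi_i|>h^{2/3}$, or $i\in\Omega_j$ and $|Z_{ij}|\le|\breve Z_{ij}|\le2h^{2/3}$. The density bound and Markov's inequality, applied at the deterministic upper bound on $h$, give $|T_*|/n=O^*(\sigma^{4/7})$. Since $Z$ is bounded, $\max_i\|x_i\|\le N^C$. On $T_*$ we also have $|a_j^{\mathsf T}\hat x_i|\le h^{2/3}+|\xi_i|+|a_j^{\mathsf T}e_i|$. Therefore
$$\operatorname{ave}1(i\in T_*)\|\hat x_i\|^2=O^*(\sigma^{4/7}),\qquad\operatorname{ave}1(i\in T_*)(a_j^{\mathsf T}\hat x_i)^2=O^*(\sigma^{12/7}).$$
By Cauchy–Schwarz, replacing $T$ by $\Omega_j^c$ changes $G(f_j)a_j$ by $O^*(\sigma^{8/7})$.

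Let $W$ be the diagonal indicator of $\Omega_j^c$, so that $WUa_j=0$. The vector that remains is
$$\widehat U^{\mathsf T}W(\widehat U-U)a_j=U^{\mathsf T}WEP^\dagger Ua_j+O^*(\sigma^2)=O^*(\sigma^2),$$
by (17) and (18). Thus $\max_j\|\tilde f_j-a_j\|=O^*(\sigma^{8/7})$. Together with (18) and $\breve Z_{\cdot j}=n^{1/2}Ua_j$, this proves (10).

*Step 3: normality.* For a uniformly chosen node, (10) and Markov's inequality give
$$\Pi^{\mathsf T}\widetilde Z_i-\breve Z_i=\sum_lE_{il}g_l+O^*(\sigma^{8/7}).\tag{19}$$
By (9), $\|P\|\le n\rho$ and $P_{il}(1-P_{il})\ge\rho/N^2$. Lemma 3(a) then gives $\Gamma_i\succeq\gamma N^{-2}\sigma^2I$. Also
$$\max_l\|g_l\|\le n^{-1/2}\max_l\|x_l\|\,\|P^\dagger\|\,\|\breve Z\|=O^*(\sigma^2).$$
Given $Z$ and $i$, the variables $w^{\mathsf T}\Gamma_i^{-1/2}E_{il}g_l$, $1\le l\le n$, are independent and centred. Their variances sum to one, and they are uniformly $O^*(\sigma)$. The Berry–Esseen theorem gives the normal limit. The standardized remainder in (19) is $O^*(\sigma^{1/7})=o_{\mathrm P}(1)$.

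*Step 4: studentization.* Let $V_i$ and $\widehat V_i$ be the $n\times k$ matrices with rows $E_{il}g_l^{\mathsf T}$ and $(A_{il}-\widehat P_{il})\hat g_l^{\mathsf T}$. By (16) and Step 2, $\sum_l\|\hat g_l-g_l\|^2=O^*(n\sigma^6)$. We also have $\|A-\widehat P\|\le\|E\|$ and $\|\widehat P-P\|_{\mathrm F}^2\le8k\|E\|^2$. Since $1/n\le\sigma^2$,
$$\operatorname{ave}\|\widehat V_i-V_i\|_{\mathrm F}^2\le\frac2n\|E\|^2\sum_l\|\hat g_l-g_l\|^2+\frac2n\|\widehat P-P\|_{\mathrm F}^2\max_l\|g_l\|^2=O^*(\sigma^4).$$
Given $Z$ and $i$, the second moments of $\|V_i\|_{\mathrm F}$ and $\|V_i^{\mathsf T}V_i-\Gamma_i\|_{\mathrm F}$ are at most $n\rho\max_l\|g_l\|^2$ and $n\rho\max_l\|g_l\|^4$, respectively. As $\widehat\Gamma_i=\widehat V_i^{\mathsf T}\widehat V_i$, it follows that $\|\widehat\Gamma_i-\Gamma_i\|=O^*(\sigma^3)$.

The lower bound on $\Gamma_i$ now gives $\|\widehat\Gamma_i^{-1/2}-\Gamma_i^{-1/2}\|=O^*(1)$. The vector in (19) is $O^*(\sigma)$, so replacing $\Gamma_i$ by $\widehat\Gamma_i$ does not change the limit. ∎

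### 7.6. Proofs for the examples

*Proof of Proposition 1.* Let $u_j=0$, and put $\Theta(u)=\sum_l\theta_lu_l^2$. In case (a), independence and the moment bounds in the proof of Lemma 3 give
$$\mathbb E\operatorname{ave}1(i\notin\Omega_j)(u^{\mathsf T}Z_i)^2\ge\frac{\alpha\,\Theta(u)}{12K^2},\qquad\mathbb E\operatorname{ave}(u^{\mathsf T}Z_i)^2\le2K(L+1)\Theta(u).$$

In case (b), let $Z^\circ$ be the matrix after deletion. The deletion of entry $(i,j)$ is independent of $u^{\mathsf T}Z_i^\circ$. The rows in which that entry is deleted therefore carry, in expectation, a fraction $\alpha$ of $\mathbb E\operatorname{ave}(u^{\mathsf T}Z_i^\circ)^2$. The latter is at least $(1-\alpha)\Theta(u)/(12K^2)$.

In both cases, the twelfth-moment bound used for $\mathcal E$ shows that, with probability at least $1-1/n$, all these quadratic forms are within $kn^{-1/4}\|u\|^2$ of their expectations. Since $\Theta(u)\ge\|u\|^2/N$, each is within a factor of two of its expectation. This gives the stated constants. ∎

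*Proof of Proposition 2.* Let $\varphi$ be the standard Gaussian density. By the Riesz representation theorem, there is a polynomial $r$ such that $\int_{-1}^1p(t)r(t)\,\mathrm dt=p(0)$ for all polynomials $p$ of degree at most $m$. Choose $\alpha\in(0,1/2]$ with $\alpha|r|\le\varphi$ on $[-1,1]$, and put
$$f=\frac{\varphi-\alpha r1_{[-1,1]}}{1-\alpha}.$$
Then $f$ is a density with $0\le f\le4\varphi$, so $K=12$ suffices. The defining property of $r$ shows that the first $m$ moments of the mixture are those of $\varphi$. ∎
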